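\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
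\newcommand{\iU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Unions of left Haar null sets]{Unions of left Haar null sets and nilpotent
groups that are not amenable at the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Solecki proved that the left Haar null subsets of a Polish group form a
$\sigma$-ideal if the group is amenable at $1$, and that they do not if it has a
free subgroup at $1$. We address the gap between these two theorems.

We show that free subgroups are not the only obstruction, and that amenability of
the underlying abstract group is no help: there are Polish groups of nilpotency
class two that are unions of two Borel left Haar null sets. One of them has a
two-sided invariant metric, and another is a connected Lie group modelled on a
Hilbert space.

We say that $G$ has the Ore property if any two probability measures on $G$ have
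left multiples under convolution that are not mutually singular. We prove that in
every Polish group with this property the left Haar null sets form a
$\sigma$-ideal. Conversely, if the property fails, then they are not even closed
under finite unions. We prove the converse in ZFC for a class of groups that
contains all groups with an invariant metric, all closed subgroups of $S_\infty$
and all separable Banach--Lie groups. Under the Continuum Hypothesis we prove it
for all Polish groups, with universally measurable sets.

Finally, we show that for closed subgroups of countable products of countable
groups Solecki's sufficient condition is also necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a Polish group. There is no Haar measure on $G$ unless $G$ is locally
compact, but J.~P.~R.~Christensen \cite{Ch} found a way to speak about its null
sets nevertheless. If $G$ is not abelian, his notion has a two-sided and a
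one-sided version.

\begin{definition}
A set $A\subseteq G$ is \emph{Haar null} if there are a Borel set $B\supseteq A$
and a Borel probability measure $\mu$ on $G$ with $\mu(gBh)=0$ for all $g,h\in G$.
It is \emph{left Haar null} if we only require $\mu(gB)=0$ for all $g\in G$. If
$B$ is allowed to be universally measurable, we speak of \emph{generalized} (left)
Haar null sets.
\end{definition}

Haar null sets form a $\sigma$-ideal in every Polish group, see \cite{Ch,My,CK}
and the survey \cite{EN}. However, it is the left Haar null sets that occur in the
non-abelian versions of the Steinhaus theorem and in their applications to
automatic continuity \cite{So06,Do,Ro}, and for these the question of unions is
more delicate. It was studied by S.~Solecki \cite{So06}, who introduced two
classes of groups for this purpose.

\begin{definition}[S.~Solecki]
A Polish group $G$ is \emph{amenable at $1$} if for every sequence $(\mu_n)$ of
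Borel probability measures with $1\in\supp\mu_n$ there are Borel probability
measures $\nu_n\ll\mu_n$ and $\nu$ such that $(\nu*\nu_n)(K)\to\nu(K)$ for every
compact $K\subseteq G$. It has a \emph{free subgroup at $1$} if it has a
non-discrete free subgroup all of whose finitely generated subgroups are discrete.
\end{definition}

\begin{theorem}[S.~Solecki \cite{So06}]\label{t:Solecki}
Let $G$ be a Polish group.
\begin{enumerate}
\item\label{s:1} If $G$ is amenable at $1$, then the generalized left Haar null
sets form a $\sigma$-ideal. Moreover, $G$ has the \emph{Steinhaus property}: if a
universally measurable set $A$ is not generalized left Haar null, then $A^{-1}A$
is a neighborhood of $1$.
\item\label{s:2} Abelian groups, locally compact groups, and inverse limits of
sequences of amenable locally compact Polish groups are amenable at $1$.
\item\label{s:3} If $G$ has a free subgroup at $1$, then the left Haar null sets
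do not form a $\sigma$-ideal.
\end{enumerate}
\end{theorem}

Amenability at $1$ was investigated further by Bingham and Ostaszewski \cite{BO}.
Theorem~\ref{t:Solecki} gives no information about groups that belong to neither
class, and to the best of our knowledge the following two questions have remained
open. The first one is the analogue of the von Neumann--Day problem in this
setting.

\begin{question}\label{q:vN}
Do the left Haar null sets form a $\sigma$-ideal in every Polish group without a
free subgroup at $1$? Is this true at least for solvable or nilpotent groups, and
are these amenable at $1$?
\end{question}

\begin{question}\label{q:char}
In which Polish groups do the left Haar null sets form a $\sigma$-ideal? Is it
enough that they are closed under finite unions?
\end{question}

We answer every part of Question~\ref{q:vN} in the negative.

\begin{namedthm*}{Theorem~\ref{t:nil}}
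There is a Polish group of nilpotency class two and exponent four, with a
two-sided invariant metric, that is the union of two Borel left Haar null sets.
This group has the Steinhaus property.
\end{namedthm*}

A connected and torsion-free example is given in Theorem~\ref{t:Hilbert}. The
answer to Question~\ref{q:char} involves the following notion.

\begin{definition}\label{d:Ore}
A Polish group $G$ has the \emph{Ore property} if for any two Borel probability
measures $\mu_1,\mu_2$ on $G$ there are Borel probability measures
$\lambda_1,\lambda_2$ such that $\lambda_1*\mu_1$ and $\lambda_2*\mu_2$ are not
mutually singular.
\end{definition}

The name refers to Ore's condition on common left multiples in rings. For the
connection between that condition and the amenability of discrete groups see
Kielak's appendix to \cite{Bar}. Unlike amenability at $1$, the Ore property
involves only two measures and no approximate invariance.

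\begin{namedthm*}{Theorem~\ref{t:ideal}}
If a Polish group has the Ore property, then both its left Haar null sets and its
generalized left Haar null sets form $\sigma$-ideals.
\end{namedthm*}

In Section~\ref{s:conv} we prove the converse. In ZFC we need a mild assumption on
the group, see Definition~\ref{d:spacious}. The most important cases are collected
in the next statement.

\begin{namedthm*}{Corollary~\ref{c:char}}
Let $G$ be a Polish group that has a two-sided invariant metric, or is a closed
subgroup of $S_\infty$, or is a Banach--Lie group. Then the following are
equivalent:
\begin{enumerate}
\item the left Haar null sets form a $\sigma$-ideal,
\item the union of any two left Haar null sets is left Haar null,
\item $G$ has the Ore property.
\end{enumerate}
The same holds for generalized left Haar null sets. For these, under the Continuum
Hypothesis, it holds in every Polish group.
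\end{namedthm*}

In Section~\ref{s:pro} we show that for closed subgroups of countable products of
countable groups these conditions are also equivalent to amenability at $1$. We do
not know whether this last equivalence holds in all Polish groups, nor whether the
Continuum Hypothesis can be removed from Corollary~\ref{c:char}. These problems
are stated in Section~\ref{s:open}.

Let us indicate the origin of our methods. The sets in Section~\ref{s:nil} detect
the last letter of a word, as in the familiar paradoxical subsets of free groups
and in Solecki's examples \cite{So05,So06}. The new point is that the last letter
remains visible in a nilpotent group, as long as a certain matrix has small rank.
Infinite convolution products are the standard tool for taking countable unions of
Haar null sets \cite{Ch,My,CK}. For left Haar null sets only the last factor of a
product is under control, so in Section~\ref{s:ideal} we let the product grow to
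the left and choose its factors greedily. The idea of moving all compact sets
apart by a tree of small translations, used in Section~\ref{s:conv}, comes from
Solecki's work on groups with an invariant metric \cite{So01}; see also \cite{EV}.

\section{Preliminaries and notations}

Throughout the paper $G$ is a Polish group, and $\PP(X)$ is the set of Borel
probability measures on a space $X$. All measures are finite Borel measures,
identified with their completions. They are inner regular with respect to compact
sets \cite[Theorem~17.11]{Ke}. We write $\|\nu\|$ for the total mass of $\nu$, and
$\delta_x$ for the point mass at $x$. The convolution $\lambda*\mu$ is the image
of $\lambda\times\mu$ under multiplication, so for universally measurable $E$ we
have
\begin{equation}\label{e:conv}
(\lambda*\mu)(E)=\int\mu(x^{-1}E)\dd\lambda(x)=\int\lambda(Ey^{-1})\dd\mu(y).
\end{equation}
In particular, $\mu'\ll\mu$ implies $\lambda*\mu'\ll\lambda*\mu$. The measures
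$\lambda*\mu$ with $\lambda\in\PP(G)$ are the \emph{left multiples} of $\mu$.

A measure $\nu$ \emph{witnesses} a universally measurable set $B$ if $\nu(gB)=0$
for all $g\in G$. Here we allow $\nu=0$. The next fact is immediate from
\eqref{e:conv}.

\begin{fact}\label{f:wit}
If $\nu$ witnesses $B$, then so does every left multiple of $\nu$ and every
measure $\nu'\ll\nu$.
\end{fact}

By inner regularity, a set containing a left translate of every compact set is not
generalized left Haar null. We will produce left Haar null sets by the following
consequence of the Borel--Cantelli Lemma.

\begin{fact}\label{f:BC}
Let $\mu_1,\mu_2\in\PP(G)$, and let $A_n\subseteq G$ be Borel sets such that for
every $g\in G$,
\begin{equation*}
\sum_n\mu_1(g^{-1}A_n)<\infty\quad\text{and}\quad
\sum_n\big(1-\mu_2(g^{-1}A_n)\big)<\infty .
\end{equation*}
Let $A=\bigcup_m\bigcap_{n\ge m}A_n$. Then $\mu_1$ witnesses $A$ and $\mu_2$
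witnesses $G\setminus A$.
\end{fact}

We also need the Minimax Theorem in the following form \cite{Fa}.

\begin{fact}\label{f:minimax}
Let $X$ be a non-empty compact convex subset of a locally convex space, and let
$Y$ be a non-empty convex subset of a vector space. If
$\Phi\colon X\times Y\to\mathbb{R}$ is affine in each variable and continuous in
the first one, then
\begin{equation*}
\inf_{y\in Y}\max_{x\in X}\Phi(x,y)=\sup_{x\in X}\inf_{y\in Y}\Phi(x,y).
\end{equation*}
\end{fact}

\section{Two nilpotent examples}\label{s:nil}

In this section we answer Question~\ref{q:vN}. Both examples are groups of
Heisenberg type with a large center.

\begin{theorem}\label{t:nil}
There is a Polish group of nilpotency class two and exponent four, with a
two-sided invariant metric, that is the union of two Borel left Haar null sets.
This group has the Steinhaus property.
\end{theorem}

\begin{theorem}\label{t:Hilbert}
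There is a connected, torsion-free Lie group of nilpotency class two, modelled on
a separable Hilbert space, that is the union of two Borel left Haar null sets.
\end{theorem}

Nilpotent groups have no non-abelian free subgroups, so
Theorem~\ref{t:Solecki}\eqref{s:1} and \eqref{s:2} yield the following.

\begin{corollary}
A nilpotent Polish group need not be amenable at $1$. In particular, amenability
at $1$ is not preserved by central extensions, it does not follow from the
Steinhaus property, and it does not follow from the absence of a free subgroup at
$1$.
\end{corollary}

We start with the finite building blocks. For $n\ge1$ let $H_n$ be the group of
block matrices
\begin{equation*}
(x,y,z)=\begin{pmatrix} I_{2n}&x&z\\ 0&1&y^T\\ 0&0&I_{2n}\end{pmatrix}
\end{equation*}
over $\F_2$, where $x,y\in\F_2^{2n}$ and $z$ is a $2n\times2n$ matrix. Then
\begin{equation*}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'^T).
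\end{equation*}
All squares and commutators have the form $(0,0,z)$, so they are central and of
order at most two. The normalized rank metric $d_n(h,h')=\frac1n\rank(h-h')$ on
$H_n$ is two-sided invariant. The subgroups
\begin{equation*}
X_n=\{(x,0,0):x\in\F_2^{2n}\}\quad\text{and}\quad Y_n=\{(0,y,0):y\in\F_2^{2n}\}
\end{equation*}
have diameter $1/n$. Define
\begin{equation*}
E_n=\{(x,y,z)\in H_n: x\in\range z\}.
\end{equation*}

\begin{lemma}\label{l:last}
Let $h\in H_n$ with $d_n(h,1)\le1$. Then $E_n$ contains a proportion at most
$2^{-n}$ of the coset $hX_n$, and a proportion at least $1-2^{-n}$ of the coset
$hY_n$.
\end{lemma}

\begin{proof}
Let $h=(x,y,z)$. As $z$ is a submatrix of $h-I$, we have $\rank z\le n$. Thus the
column space and the row space of $z$ each contain a proportion at most $2^{-n}$
of $\F_2^{2n}$.

The element $h(x',0,0)=(x+x',y,z)$ is in $E_n$ iff $x+x'$ is in the column space
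of $z$, which proves the first claim.

Now consider $h(0,y',0)=(x,y+y',z+xy'^T)$. If $y'$ is not in the row space of $z$,
then there is a vector $u$ with $zu=0$ and $y'^Tu=1$. Hence $(z+xy'^T)u=x$, so
$h(0,y',0)\in E_n$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nil}]
Let
\begin{equation*}
G=\Big\{(h_n)\in\prod_{n=1}^\infty H_n: d_n(h_n,1)\to0\Big\},\qquad
d(h,h')=\sup_n d_n(h_n,h_n').
\end{equation*}
The metric $d$ is complete and two-sided invariant, and the finitely supported
sequences form a countable dense set. So $G$ is a Polish group, and it has class
two and exponent four.

Since the diameters of $X_n$ and $Y_n$ tend to $0$, the products $\prod_nX_n$ and
$\prod_nY_n$ are compact subgroups of $G$. Let $\mu_1$ and $\mu_2$ be their Haar
probability measures, and let $A_n=\{h\in G:h_n\in E_n\}$. Every $g\in G$
satisfies $d_n(g_n,1)\le1$ for all large $n$. For such $n$, Lemma~\ref{l:last}
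gives
\begin{equation*}
\mu_1(g^{-1}A_n)\le2^{-n}\quad\text{and}\quad\mu_2(g^{-1}A_n)\ge1-2^{-n}.
\end{equation*}
By Fact~\ref{f:BC}, $G$ is the union of two Borel left Haar null sets.

Next we show that every sequence converging to $1$ has a subsequence that lies in
a compact subgroup. Choose a subsequence $(u_l)_{l\ge1}$ with
$d(u_l,1)\le2^{-l}$, and let $G_l$ be the group generated by $u_1,\dots,u_l$. It
is finite, being a finitely generated nilpotent torsion group. We have
$G_l=G_{l-1}M_l$, where $M_l$ is the normal closure of $u_l$ in $G_l$. The group
$M_l$ is generated by $u_l$ and the central elements $[u_j,u_l]$ for $j<l$. These
commutators have order at most two and satisfy $d([u_j,u_l],1)\le2d(u_l,1)$. So
every element of $M_l$ is within $(2l+1)2^{-l}$ of $1$. Therefore, for every $k$,
each element of $\bigcup_lG_l$ is within $\sum_{l>k}(2l+1)2^{-l}$ of the finite
set $G_k$. Hence the closure $K$ of $\bigcup_lG_l$ is a compact subgroup.

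Finally, let $A$ be universally measurable and not generalized left Haar null.
Assume to the contrary that some sequence outside $A^{-1}A$ converges to $1$, and
take $(u_l)$ and $K$ as above. For some $g\in G$ the set $gA\cap K$ has positive
Haar measure in $K$. By the Steinhaus--Weil Theorem applied in $K$, for all large
$l$ we have $u_l\in(gA)^{-1}(gA)=A^{-1}A$, a contradiction.
\end{proof}

In the second example the bound on the rank is replaced by the finiteness of the
Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem~\ref{t:Hilbert}]
Let $(e_j)$ be the standard basis of the real space $\ell^2$. Let $\mathcal{S}$ be
the space of Hilbert--Schmidt operators on $\ell^2$, with
$\|z\|_2^2=\sum_j\|ze_j\|^2$. Equip $G=\ell^2\times\ell^2\times\mathcal{S}$ with
the product
\begin{equation*}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\otimes y'),
\end{equation*}
where $(x\otimes y')u=\langle u,y'\rangle x$. This is a connected, torsion-free
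Hilbert--Lie group of class two.

Choose pairwise disjoint sets of indices $I_k$ with $|I_k|=32^k$ for $k\ge1$. Let
$j_k\in I_k$ be independent and uniformly distributed, and put
$\xi=\sum_k2^{-k}e_{j_k}$. Let $\mu_1$ and $\mu_2$ be the laws of $(\xi,0,0)$ and
$(0,\xi,0)$, respectively. Define the open sets
\begin{equation*}
A_k=\{(x,y,z):\|2^kze_j-x\|<2^{-k-2}\text{ for some }j\in I_k\}.
\end{equation*}
Fix $g=(x,y,z)$, and let $J_k=\{j\in I_k:\|2^kze_j\|\ge2^{-k-2}\}$. Then
$|J_k|\le16^{k+1}\|z\|_2^2$.

If $g(\xi,0,0)=(x+\xi,y,z)\in A_k$, then $x+\xi$ lies in an open ball of radius
$2^{-k-1}$ centered at $0$ or at one of the points $2^kze_j$ with $j\in J_k$. Two
values of $\xi$ with different $j_k$ are more than $2^{-k}$ apart, so $x+\xi$ lies
in any given such ball with probability at most $32^{-k}$. Thus
\begin{equation*}
\mu_1(g^{-1}A_k)\le\big(16^{k+1}\|z\|_2^2+1\big)32^{-k}.
\end{equation*}

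On the other hand, $g(0,\xi,0)=(x,y+\xi,z+x\otimes\xi)$, and
\begin{equation*}
2^k(z+x\otimes\xi)e_{j_k}-x=2^kze_{j_k}.
\end{equation*}
So $g(0,\xi,0)\in A_k$ whenever $j_k\notin J_k$. Thus
\begin{equation*}
1-\mu_2(g^{-1}A_k)\le16^{k+1}\|z\|_2^2\,32^{-k}.
\end{equation*}
Both bounds are summable in $k$, and Fact~\ref{f:BC} applies.
\end{proof}

\section{The Ore property and countable unions}\label{s:ideal}

In this section we prove the positive half of our answer to
Question~\ref{q:char}.

\begin{theorem}\label{t:ideal}
If a Polish group has the Ore property, then both its left Haar null sets and its
generalized left Haar null sets form $\sigma$-ideals.
\end{theorem}

The proof rests on a quantity that measures how far a measure is from being a
witness. For a universally measurable set $B$ and a measure $\nu$ let
\begin{equation*}
r_B(\nu)=\sup\{\nu(DB):D\subseteq G\text{ is countable}\}.
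\end{equation*}
The supremum is attained, as one sees by taking the union of a maximizing
sequence. Clearly $r_B(\nu)\le\|\nu\|$, and $r_B(\nu)=0$ iff $\nu$ witnesses $B$.

\begin{lemma}\label{l:r}
Let $B$ be universally measurable, let $\nu$ be a measure, and let
$\lambda\in\PP(G)$.
\begin{enumerate}
\item\label{r:add} If $\nu=\sum_i\nu_i$ is a countable sum of measures, then
$r_B(\nu)=\sum_ir_B(\nu_i)$.
\item\label{r:dec} We can write $\nu=\nu'+\nu''$, where $\nu'$ witnesses $B$ and
$\|\nu''\|=r_B(\nu)$.
\item\label{r:mon} We have $r_B(\lambda*\nu)\le r_B(\nu)$.
\item\label{r:loc} For every neighborhood $U$ of $1$ there is a $\lambda'\in\PP(G)$
whose support is a compact subset of $U$, such that
$r_B(\lambda'*\nu)\le r_B(\lambda*\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{r:add}: The inequality $\le$ is clear. For the other one, take the union of
sets $D_i$ attaining the suprema for the $\nu_i$.

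\eqref{r:dec}: Let $D$ attain the supremum for $\nu$. Let $\nu''$ and $\nu'$ be
the restrictions of $\nu$ to $DB$ and to its complement. If $\nu'(gB)>0$ for some
$g$, then $D\cup\{g\}$ would give a larger value than $D$.

\eqref{r:mon}: By \eqref{r:add}, \eqref{r:dec} and Fact~\ref{f:wit},
\begin{equation}\label{e:r}
r_B(\lambda*\nu)=r_B(\lambda*\nu'')\le\|\nu''\|=r_B(\nu).
\end{equation}

\eqref{r:loc}: Countably many left translates of $U$ cover $G$. So by inner
regularity we can write $\lambda=\sum_ip_i\lambda_i$, where $p_i>0$,
$\sum_ip_i=1$, and $\lambda_i\in\PP(G)$ has compact support in some $x_iU$. By
\eqref{r:add} we have $r_B(\lambda*\nu)=\sum_ip_i\,r_B(\lambda_i*\nu)$. Hence
$r_B(\lambda_i*\nu)\le r_B(\lambda*\nu)$ for some $i$. As $r_B$ is invariant under
left translations of the measure, $\lambda'=\delta_{x_i^{-1}}*\lambda_i$ has the
required properties.
\end{proof}

The Ore property is used only in the next lemma.

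\begin{lemma}\label{l:drop}
Assume that $G$ has the Ore property, and that $B$ is witnessed by some
$\mu\in\PP(G)$. If $r_B(\nu)>0$, then $r_B(\lambda*\nu)<r_B(\nu)$ for some
$\lambda\in\PP(G)$.
\end{lemma}

\begin{proof}
Write $\nu=\nu'+\nu''$ as in Lemma~\ref{l:r}\eqref{r:dec}, so $\nu''\ne0$.
Applying the Ore property to $\nu''/\|\nu''\|$ and $\mu$, we obtain
$\lambda,\lambda'\in\PP(G)$ and a non-zero measure $\gamma$ with
$\gamma\le\lambda*\nu''$ and $\gamma\le\lambda'*\mu$. By Fact~\ref{f:wit},
$\gamma$ witnesses $B$. Therefore \eqref{e:r} and Lemma~\ref{l:r}\eqref{r:add}
give
\begin{equation*}
r_B(\lambda*\nu)=r_B(\lambda*\nu''-\gamma)\le\|\nu''\|-\|\gamma\|<r_B(\nu).
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
Let $B_1,B_2,\dots$ be universally measurable sets, each witnessed by a
probability measure. It is enough to find one $\nu\in\PP(G)$ that witnesses all of
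them, since then it witnesses their union, which is Borel if the $B_k$ are. Write
$r_k=r_{B_k}$. Fix a complete compatible metric $d$ on $G$, and a sequence
$(k(n))_{n\ge1}$ in which every positive integer occurs infinitely often.

We construct measures $\lambda_n\in\PP(G)$ with compact supports $C_n$. Let
$\nu_0=\delta_1$ and $\nu_n=\lambda_n*\nu_{n-1}$. Suppose that
$\lambda_1,\dots,\lambda_{n-1}$ are given. By compactness there is a neighborhood
$U_n$ of $1$ such that
\begin{equation}\label{e:Un}
d(ux,x)\le2^{-n}\quad\text{for all }u\in U_n\text{ and }x\in C_{n-1}\cdots C_1,
\end{equation}
where the empty product is $\{1\}$. By Lemma~\ref{l:r}\eqref{r:loc} we can choose
$\lambda_n$ with compact support $C_n\subseteq U_n$ such that
\begin{equation}\label{e:greedy}
r_{k(n)}(\nu_n)\le\inf_{\lambda\in\PP(G)}r_{k(n)}(\lambda*\nu_{n-1})+\frac1n .
\end{equation}

Let $x_n\in C_n$ be independent random elements with laws $\lambda_n$. By
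\eqref{e:Un} the products $x_n\cdots x_1$ converge to a random element $x$. Let
$\nu$ be its law. For every $m$, the element
\begin{equation*}
x(x_m\cdots x_1)^{-1}=\lim_{n\to\infty}x_n\cdots x_{m+1}
\end{equation*}
is independent of $x_m\cdots x_1$. Hence $\nu$ is a left multiple of every
$\nu_m$.

Fix $k$ and $\lambda\in\PP(G)$, and let $n$ satisfy $k(n)=k$. Then $\lambda*\nu$
is a left multiple of $\nu_{n-1}$, and $\nu$ is a left multiple of $\nu_n$. So
\eqref{e:greedy} and Lemma~\ref{l:r}\eqref{r:mon} yield
\begin{equation*}
r_k(\lambda*\nu)\ge r_k(\nu_n)-\frac1n\ge r_k(\nu)-\frac1n .
\end{equation*}
Since $n$ can be arbitrarily large, $r_k(\lambda*\nu)\ge r_k(\nu)$ for every
$\lambda\in\PP(G)$. By Lemma~\ref{l:drop} this is only possible if $r_k(\nu)=0$.
Thus $\nu$ witnesses every $B_k$.
\end{proof}

We close the section with some examples. The argument for \eqref{p:am} below is
essentially Solecki's \cite{So06}, and it shows that Theorem~\ref{t:ideal}
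contains the first statement of Theorem~\ref{t:Solecki}\eqref{s:1}.

\begin{proposition}\label{p:Ore}
A Polish group $G$ has the Ore property in each of the following cases:
\begin{enumerate}
\item\label{p:ab} $G$ is abelian,
\item\label{p:am} $G$ is amenable at $1$,
\item\label{p:ext} $G$ has a closed, locally compact normal subgroup $N$ such that
$G/N$ has the Ore property. In particular, $G$ may be locally compact.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_1,\mu_2\in\PP(G)$. In case \eqref{p:ab} take $\lambda_1=\mu_2$ and
$\lambda_2=\mu_1$.

\eqref{p:am}: After left translations we may assume that
$1\in\supp\mu_1\cap\supp\mu_2$. Apply the definition of amenability at $1$ to the
sequence $\mu_1,\mu_2,\mu_1,\mu_2,\dots$ to obtain $\nu_n$ and $\nu$. If $K$ is
compact and $(\nu*\mu_i)(K)=0$, then $(\nu*\nu_n)(K)=0$ for infinitely many $n$,
so $\nu(K)=0$. Thus $\nu\ll\nu*\mu_i$ for $i=1,2$, and we can take
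$\lambda_1=\lambda_2=\nu$.

\eqref{p:ext}: Let $\pi\colon G\to G/N$ be the quotient map. It has a Borel
section \cite[Theorem~12.17]{Ke}, so there are $\lambda_i\in\PP(G)$ such that the
images of $\rho_1=\lambda_1*\mu_1$ and $\rho_2=\lambda_2*\mu_2$ under $\pi$ are
not mutually singular. Let $m\in\PP(N)$ be equivalent to Haar measure. For a Borel
set $E\subseteq G$ let $E^*=\{y\in G:m(Ey^{-1})>0\}$. This is a Borel union of
cosets of $N$, and $E^*\cup(G\setminus E)^*=G$. By \eqref{e:conv},
$(m*\rho_i)(E)=0$ iff $\rho_i(E^*)=0$. So if $m*\rho_1$ and $m*\rho_2$ were
mutually singular, the images of $\rho_1$ and $\rho_2$ under $\pi$ would be
mutually singular too. Hence the measures $m*\lambda_i$ are as required.
\end{proof}

\begin{remark}
By \eqref{p:ab} and \eqref{p:ext}, the left Haar null sets form a $\sigma$-ideal
whenever the closure of the commutator subgroup is locally compact. This covers
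the usual infinite-dimensional Heisenberg group
$\ell^2\times\ell^2\times\mathbb{R}$, and it shows that the examples of
Section~\ref{s:nil} need a large center.
\end{remark}

\section{Necessity of the Ore property}\label{s:conv}

In this section we show that if the Ore property fails, then already the union of
two left Haar null sets can be large. In ZFC we need the following strengthening
of non-local compactness.

\begin{definition}\label{d:spacious}
A Polish group $G$ is \emph{spacious} if $1$ has arbitrarily small neighborhoods
$V$ with the following property: there is a neighborhood $W_0$ of $1$ such that
$V\not\subseteq SW_0F$ for all finite sets $S\subseteq V$ and $F\subseteq G$.
\end{definition}

If the restriction $S\subseteq V$ is dropped, we obtain the \emph{strongly
non-locally compact} groups studied by Malicki \cite{Ma}. So these groups are
spacious.

\begin{theorem}\label{t:conv}
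If a spacious Polish group does not have the Ore property, then it has two Borel
left Haar null subsets whose union contains a left translate of every compact set.
\end{theorem}

\begin{theorem}\label{t:CH}
Assume the Continuum Hypothesis. If a Polish group does not have the Ore property,
then it is the union of two generalized left Haar null sets.
\end{theorem}

Until the end of the proofs of these two theorems, fix $\mu_1,\mu_2\in\PP(G)$ such
that every left multiple of $\mu_1$ is singular to every left multiple of $\mu_2$.
This property is inherited by absolutely continuous measures, so we may assume
that $\mu_1$ and $\mu_2$ are supported on a compact set $C$. For a continuous
function $f\colon G\to[0,1]$ define
\begin{equation*}
e_f(x)=\int f(xy)\dd\mu_1(y)+\int\big(1-f(xy)\big)\dd\mu_2(y).
\end{equation*}
The function $e_f$ is continuous by dominated convergence. By monotone
convergence, if $\sum_ne_{f_n}(x)<\infty$, then
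\begin{equation}\label{e:ae}
f_n(xy)\to0\text{ for }\mu_1\text{-a.e.\ }y\quad\text{and}\quad
f_n(xy)\to1\text{ for }\mu_2\text{-a.e.\ }y.
\end{equation}

The first lemma is the usual minimax argument for separating two compact convex
sets of measures.

\begin{lemma}\label{l:sep}
For every compact $L\subseteq G$ and $\eps>0$ there is a continuous
$f\colon G\to[0,1]$ such that $e_f<\eps$ on $L$.
\end{lemma}

\begin{proof}
We may assume that $L\neq\emptyset$. For $(\lambda_1,\lambda_2)\in\PP(L)^2$ and
continuous $f\colon G\to[0,1]$ let
\begin{equation*}
\Phi((\lambda_1,\lambda_2),f)
=\int f\dd(\lambda_1*\mu_1)+\int(1-f)\dd(\lambda_2*\mu_2).
\end{equation*}
This function is affine in each variable, and it is weakly continuous in the first
one. For fixed $(\lambda_1,\lambda_2)$ the measures $\lambda_i*\mu_i$ are mutually
singular, so there are disjoint compact sets carrying all but an arbitrarily small
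part of their masses. By Urysohn's Lemma, $\inf_f\Phi=0$. Fact~\ref{f:minimax} now
gives a single $f$ with $\Phi<\eps$ on $\PP(L)^2$. It remains to take
$\lambda_1=\lambda_2=\delta_x$ for $x\in L$.
\end{proof}

The task is to glue these local solutions together. Under the Continuum Hypothesis
this is easy.

\begin{proof}[Proof of Theorem~\ref{t:CH}]
Enumerate the compact subsets of $G$ as $(K_\xi)_{\xi<\omega_1}$. Let $H_\xi$ be
the $\sigma$-compact subgroup generated by $C\cup\bigcup_{\eta\le\xi}K_\eta$. The
Borel sets $D_\xi=H_\xi\setminus\bigcup_{\eta<\xi}H_\eta$ partition $G$, and
$xC\subseteq D_\xi$ whenever $x\in D_\xi$.

Fix $\xi$, and write $H_\xi$ as an increasing union of compact sets $L_n$. By
Lemma~\ref{l:sep} choose $f_n$ with $e_{f_n}<2^{-n}$ on $L_n$. Let
$A_\xi=\{z\in D_\xi:f_n(z)\to1\}$. By \eqref{e:ae}, every $x\in D_\xi$ satisfies
$\mu_1(x^{-1}A_\xi)=0$ and $\mu_2(x^{-1}A_\xi)=1$.

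Let $A=\bigcup_\xi A_\xi$. Each set $A\cap H_\xi$ is Borel, and each measure is
concentrated on some $H_\xi$, so $A$ is universally measurable. For $x\in D_\xi$
we have $A\cap xC=A_\xi\cap xC$. Thus $\mu_1$ witnesses $A$, and $\mu_2$ witnesses
$G\setminus A$.
\end{proof}

In ZFC we instead move the compact sets apart, so that the local solutions do not
interfere. The next lemma provides one step of this construction.

\begin{lemma}\label{l:step}
Let $G$ be spacious, and let $V$ be a neighborhood of $1$. Let $\iU$ be a family
of open sets that is closed under taking open subsets, and assume that every
compact set lies in a member of $\iU$. Then there are sets $O_i\in\iU$, elements
$v_i\in V$ and neighborhoods $V_i$ of $1$, for $i\in\N$, such that
\begin{enumerate}
\item\label{st:1} the sets $v_iO_i$ are pairwise disjoint,
\item\label{st:2} for every compact $L$ there is an $i$ with $V_iL\subseteq O_i$.
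\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $V$, we may assume that it admits a neighborhood $W_0$ as in
Definition~\ref{d:spacious}. Choose a symmetric neighborhood $W$ of $1$ with
$W^2\subseteq W_0$, and a decreasing base $N_1\supseteq N_2\supseteq\cdots$ of
symmetric open neighborhoods of $1$. For $x\in G$ let $U_x$ be a member of this
base with $xU_x^2x^{-1}\subseteq W$. For any $x,y\in G$ one of $U_x$ and $U_y$
contains the other, so
\begin{equation}\label{e:two}
(xU_x)(yU_y)^{-1}\subseteq xU_x^2y^{-1}\cup xU_y^2y^{-1}
\subseteq Wxy^{-1}\cup xy^{-1}W .
\end{equation}

Call a set \emph{small} if it belongs to $\iU$ and can be covered by finitely many
sets of the form $xU_x$. Open subsets of small sets are small, and every compact
set lies in a small set. Fix a countable base of $G$ that is closed under finite
unions. Let $(B_i,k_i)_{i\in\N}$ list the pairs $(B,k)$, with $B$ in this base,
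for which $N_kB$ is small. Put $V_i=N_{k_i}$ and $O_i=V_iB_i$.

To check \eqref{st:2}, let $L$ be compact, and let $O\supseteq L$ be small. By
compactness there are a $k$ with $N_k^2L\subseteq O$ and a basic set $B$ with
$L\subseteq B\subseteq N_kL$. Then $N_kB\subseteq O$ is small, so
$(B,k)=(B_i,k_i)$ for some $i$, and $V_iL\subseteq O_i$.

We choose the $v_i$ recursively. For \eqref{st:1} we need
\begin{equation*}
v_i\in V\setminus\bigcup_{j<i}v_jO_jO_i^{-1}.
\end{equation*}
By \eqref{e:two}, the union is covered by finitely many sets of the form $v_jWh$
and $hW$, where $h\in G$. If $hW$ contains a point $s\in V$, then
$hW\subseteq sW^2\subseteq sW_0$. Hence the part of the union that lies in $V$ is
contained in $SW_0F$ for some finite $S\subseteq V$ and $F\subseteq G$. So it is
not all of $V$, and $v_i$ can be chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Let $\iU_n$ be the family of open sets $O$ for which there is a continuous
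$f\colon G\to[0,1]$ with $e_f<2^{-n}$ on $O$. This family is closed under left
translations and under taking open subsets. By Lemma~\ref{l:sep} and the
continuity of $e_f$, every compact set lies in a member of $\iU_n$.

Fix a complete compatible metric on $G$. For all finite sequences $s\in\N^{<\N}$
we define an element $g_s$, a closed neighborhood $T_s$ of $1$ and an open set
$P_s$. Start with $g_\emptyset=1$ and $T_\emptyset=P_\emptyset=G$. Suppose that
these are defined for a sequence $s$ of length $n-1$. Apply Lemma~\ref{l:step} to
$\iU_n$ and the interior of $T_s$, and denote the resulting objects by $O_{si}$,
$v_{si}$ and $V_{si}$, where $si$ stands for $s$ followed by $i$. Put
\begin{equation*}
g_{si}=g_sv_{si}\quad\text{and}\quad P_{si}=P_s\cap g_{si}O_{si}.
\end{equation*}
Then choose a closed neighborhood $T_{si}\subseteq V_{si}$ of $1$ with
\begin{equation}\label{e:nest}
g_{si}T_{si}\subseteq g_sT_s\quad\text{and}\quad\diam(g_{si}T_{si})\le2^{-n}.
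\end{equation}
By induction, for each $n\ge1$ the sets $P_s$ with $|s|=n$ are pairwise disjoint
members of $\iU_n$. Choose continuous functions $f_s\colon G\to[0,1]$ with
$e_{f_s}<2^{-|s|}$ on $P_s$.

Define
\begin{equation*}
Y_s=\{z\in G:zC^{-1}\subseteq P_s\}\quad\text{and}\quad
Y=\bigcap_{n=1}^\infty\bigcup_{|s|=n}Y_s .
\end{equation*}
The sets $Y_s$ are open, as $C$ is compact, and those with $|s|=n$ are pairwise
disjoint. So we can define a continuous function $F_n$ on $Y$ by letting
$F_n=f_s$ on $Y\cap Y_s$ for $|s|=n$. Let
\begin{equation*}
A=\{z\in Y:F_n(z)\to1\}.
\end{equation*}
Both $A$ and $Y\setminus A$ are Borel.

First we show that $Y$ contains a left translate of every compact set $K$. Let
$L=KC^{-1}$. By Lemma~\ref{l:step}\eqref{st:2} we can recursively choose
$\alpha\in\N^\N$ such that $V_sL\subseteq O_s$ for every non-empty initial segment
$s$ of $\alpha$. By \eqref{e:nest} and completeness, the sets $g_sT_s$ along
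$\alpha$ have a common point $g$. For each such $s$ we have
\begin{equation*}
gL\subseteq g_sT_sL\subseteq g_sO_s .
\end{equation*}
Hence $gL\subseteq P_s$, that is, $gK\subseteq Y_s$, for each such $s$. Thus
$gK\subseteq Y$.

Now we show that $\mu_1$ witnesses $A$ and $\mu_2$ witnesses $Y\setminus A$. Fix
$x\in G$. If $xC\cap Y=\emptyset$, then $\mu_i(x^{-1}Y)=0$ for $i=1,2$, so assume
that $xC\cap Y\ne\emptyset$. Observe that if $z\in xC\cap Y_s$, then
$x\in zC^{-1}\subseteq P_s$. Therefore for each $n\ge1$ there is exactly one $s_n$
of length $n$ with $x\in P_{s_n}$, and $F_n=f_{s_n}$ on all of $xC\cap Y$. Since
$e_{f_{s_n}}(x)<2^{-n}$, we may apply \eqref{e:ae} to the functions $f_{s_n}$. We
obtain
\begin{equation*}
\mu_1(x^{-1}A)=0\quad\text{and}\quad\mu_2(x^{-1}(Y\setminus A))=0,
\end{equation*}
as required.
\end{proof}

It remains to verify that the groups we are interested in are spacious. We use two
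known facts. If $d_L$ is a compatible left invariant metric on a Polish group,
then $d_L(x,y)+d_L(x^{-1},y^{-1})$ is a complete metric
\cite[Corollary~1.2.2]{BK}. Also, by a theorem of Solecki \cite{So00} and
Uspenskij \cite{Us}, every non-compact Polish group $H$ has a neighborhood $W$ of
$1$ such that $FWF\ne H$ for all finite $F\subseteq H$.

\begin{lemma}\label{l:spacious}
A Polish group $G$ that is not locally compact is spacious in each of the
following cases:
\begin{enumerate}
\item\label{sp:1} there is a neighborhood $V_0$ of $1$ such that
$\bigcap_{g\in V_0}g^{-1}Ug$ is a neighborhood of $1$ whenever $U$ is,
\item\label{sp:2} the open subgroups form a base at $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{sp:1}: Let $V\subseteq V_0$ be a symmetric neighborhood of $1$. Suppose
that for every neighborhood $U$ of $1$ finitely many right translates of $U$ cover
$V$. By symmetry the same holds for left translates, so $V$ is totally bounded in
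the complete metric above. This is impossible, as $G$ is not locally compact. So
there is a $U$ with $V\not\subseteq UF$ for all finite $F$. Let
$W_0=\bigcap_{g\in V_0}g^{-1}Ug$. For finite $S\subseteq V$ and $F\subseteq G$ we
have $SW_0F\subseteq USF$, and this set does not cover $V$.

\eqref{sp:2}: Let $V$ be an open subgroup. It is not compact, so there is a
neighborhood $W_0\subseteq V$ of $1$ with $FW_0F\ne V$ for all finite
$F\subseteq V$. If $S\subseteq V$ and $F\subseteq G$ are finite, then
$V\cap SW_0F=SW_0(F\cap V)\ne V$.
\end{proof}

\begin{corollary}\label{c:char}
Let $G$ be a Polish group that is locally compact or spacious. For example, $G$
may be any group with a two-sided invariant metric, any closed subgroup of
$S_\infty$, or any separable Banach--Lie group. Then the following are equivalent:
\begin{enumerate}
\item\label{c:1} the left Haar null sets form a $\sigma$-ideal,
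\item\label{c:2} the union of any two left Haar null sets is left Haar null,
\item\label{c:3} $G$ has the Ore property.
\end{enumerate}
The same holds for generalized left Haar null sets. For these, under the Continuum
Hypothesis, it holds in every Polish group.
\end{corollary}

\begin{proof}
Groups with a two-sided invariant metric satisfy
Lemma~\ref{l:spacious}\eqref{sp:1}. So do Banach--Lie groups, since the adjoint
representation is bounded near $1$. Closed subgroups of $S_\infty$ satisfy
Lemma~\ref{l:spacious}\eqref{sp:2}. Hence all of these are locally compact or
spacious.

The implication \eqref{c:3} $\Rightarrow$ \eqref{c:1} is Theorem~\ref{t:ideal},
and \eqref{c:1} $\Rightarrow$ \eqref{c:2} is trivial. The implication \eqref{c:2}
$\Rightarrow$ \eqref{c:3} follows from Proposition~\ref{p:Ore}\eqref{p:ext} for
locally compact groups, from Theorem~\ref{t:conv} for spacious groups, and from
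Theorem~\ref{t:CH} in the last case.
\end{proof}

\section{Inverse limits of countable groups}\label{s:pro}

In this section we prove the converse of Solecki's theorem for closed subgroups of
countable products of countable discrete groups. These are exactly the Polish
groups that have a base at $1$ consisting of open normal subgroups.

\begin{theorem}\label{t:pro}
Let $G$ be a Polish group with a base $N_1\supseteq N_2\supseteq\cdots$ at $1$
consisting of open normal subgroups. Then the following are equivalent:
\begin{enumerate}
\item\label{pr:1} $G$ is amenable at $1$,
\item\label{pr:2} $G$ has the Ore property,
\item\label{pr:3} the left Haar null sets form a $\sigma$-ideal,
\item\label{pr:4} $G$ is not the union of two Borel left Haar null sets,
\item\label{pr:5} there is an $n$ such that $N_n/N_m$ is amenable for all $m>n$.
\end{enumerate}
\end{theorem}

In particular, the left Haar null subsets of a product of countable groups
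$\prod_n\Gamma_n$ form a $\sigma$-ideal iff all but finitely many $\Gamma_n$ are
amenable, whether or not free subgroups are present.

We need a discrete substitute for Lemma~\ref{l:last}. For groups with a
non-abelian free subgroup such sets were constructed by Solecki \cite{So05}, and
Banakh \cite[Theorem~3.7]{Ba} proved a related statement for the product of a
non-amenable group and a large finite group. We use Furstenberg's theorem that
every non-amenable discrete group acts minimally and strongly proximally on a
compact Hausdorff space $Z$ with at least two points, see
\cite[Chapter~III]{Gl}. This means that the closure of the orbit of every Radon
probability measure on $Z$ contains all point masses.

\begin{lemma}\label{l:disc}
Let $\Gamma$ be a countable non-amenable group and $\eps>0$. Then there are
finitely supported $a,b\in\PP(\Gamma)$ and a set $E\subseteq\Gamma$ such that
$a(g^{-1}E)\le\eps$ and $b(g^{-1}E)\ge1-\eps$ for all $g\in\Gamma$.
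\end{lemma}

\begin{proof}
Let $Z$ be as above, and let $\varphi\colon Z\to[0,1]$ be a continuous function
taking both values $0$ and $1$. For every Radon probability measure $m$ on $Z$ we
have $\inf_{\gamma\in\Gamma}\int\varphi(\gamma^{-1}z)\dd m(z)=0$, and the same
holds for $1-\varphi$. Apply Fact~\ref{f:minimax} with $X$ the set of these
measures and $Y$ the set of finitely supported members of $\PP(\Gamma)$. We obtain
$a,b\in Y$ such that for all $z\in Z$,
\begin{equation*}
\int\varphi(\gamma^{-1}z)\dd a(\gamma)<\frac\eps2\quad\text{and}\quad
\int\big(1-\varphi(\gamma^{-1}z)\big)\dd b(\gamma)<\frac\eps2 .
\end{equation*}
Fix $z_0\in Z$, and let $E=\{g\in\Gamma:\varphi(g^{-1}z_0)>\frac12\}$. Then
$g^{-1}E=\{\gamma:\varphi(\gamma^{-1}z)>\frac12\}$ with $z=g^{-1}z_0$, so Markov's
inequality gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pro}]
The implications \eqref{pr:1} $\Rightarrow$ \eqref{pr:2} $\Rightarrow$
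\eqref{pr:3} follow from Proposition~\ref{p:Ore} and Theorem~\ref{t:ideal}, and
\eqref{pr:3} $\Rightarrow$ \eqref{pr:4} is clear.

\eqref{pr:5} $\Rightarrow$ \eqref{pr:1}: The open subgroup $N_n$ is the inverse
limit of the amenable groups $N_n/N_m$, so it is amenable at $1$ by
Theorem~\ref{t:Solecki}\eqref{s:2}. Every measure on $G$ with $1$ in its support
gives positive mass to $N_n$. Passing to normalized restrictions to $N_n$, we see
that $G$ is amenable at $1$.

\eqref{pr:4} $\Rightarrow$ \eqref{pr:5}: Assume that \eqref{pr:5} fails. Passing
to a subsequence, we may assume that $N_n/N_{n+1}$ is non-amenable for every $n$.
Apply Lemma~\ref{l:disc} to this group with $\eps=2^{-n}$. Lift the two measures
to finitely supported $a_n,b_n\in\PP(N_n)$, and let $E_n\subseteq N_n$ be the
preimage of the set. Put $A_n=R_nE_n$, where $R_n$ contains one element from each
left coset of $N_n$. Then $A_nN_{n+1}=A_n$, so $A_n$ is clopen, and for all
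$g\in G$,
\begin{equation}\label{e:An}
a_n(g^{-1}A_n)\le2^{-n}\quad\text{and}\quad b_n(g^{-1}A_n)\ge1-2^{-n}.
\end{equation}

Let $x_n\in N_n$ be independent with laws $a_n$. Since $G$ is the inverse limit of
the groups $G/N_n$, the product $x=x_1x_2\cdots$ converges. Let $\mu_1$ be its
law, and define $\mu_2$ in the same way from the $b_n$. As
$x_{n+1}x_{n+2}\cdots\in N_{n+1}$, we have $gx\in A_n$ iff
$gx_1\cdots x_n\in A_n$. Conditioning on $x_1,\dots,x_{n-1}$ and using
\eqref{e:An}, we get $\mu_1(g^{-1}A_n)\le2^{-n}$, and similarly
$\mu_2(g^{-1}A_n)\ge1-2^{-n}$. By Fact~\ref{f:BC}, \eqref{pr:4} fails.
\end{proof}

\section{Concluding remarks and open problems}\label{s:open}

Amenability at $1$ implies the Ore property, and by Theorem~\ref{t:pro} the two
are equivalent for inverse limits of countable groups. We know of no group that
separates them.

\begin{question}
Is every Polish group with the Ore property amenable at $1$?
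\end{question}

By Theorem~\ref{t:nil}, the Steinhaus property does not imply the Ore property. A
positive answer to the previous question would give the reverse implication.

\begin{question}
Does the Ore property imply the Steinhaus property?
\end{question}

Spaciousness entered the proof of Theorem~\ref{t:conv} only through
Lemma~\ref{l:step}. Also, in all our explicit examples the group itself splits
into two Borel left Haar null sets, which is more than Theorem~\ref{t:conv}
provides.

\begin{question}
Let $G$ be an arbitrary Polish group without the Ore property. Can one prove in
ZFC that its left Haar null sets are not closed under finite unions? Is $G$ the
union of two Borel left Haar null sets?
\end{question}

\end{document}
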